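\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\GL}{\operatorname{GL}}

\title{Convex position minimizes multipseudotriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k$, a set of $n$ points in general position in the plane has at least as many $k$-pseudotriangulations as a convex $n$-gon has $k$-triangulations, and we determine the cases of equality. The same inequality holds for every face number of the associated simplicial complexes, and for arbitrary simple pseudoline arrangements.
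\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine, for all $n$ and $k$, the least number of $k$-pseudotriangulations that a planar configuration of $n$ points can have. These graphs were introduced by Pilaud and Pocchiola \cite{PP} as a common generalization of the pointed pseudotriangulations of a point set and the multitriangulations of a convex polygon. Their enumeration is one of the open problems discussed in \cite[Section 7]{PP}. We show that the minimum is attained in convex position, and we describe all the configurations which attain it.

Convex position is known to minimize the number of non-crossing graphs of various kinds \cite{GNT,AHH}. In particular, the case $k=1$ of our inequality is a theorem of Aichholzer, Aurenhammer, Krasser and Speckmann \cite{AAKS}. For $k\geq 2$ the graphs to be counted are no longer planar, and are defined only through the dual pseudoline arrangement. Our argument is algebraic: the graphs index the components of a degeneration of an affine variety, and this variety is the same for every configuration.

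We begin the introduction with the definition of a $k$-pseudotriangulation and the statement of the main result. Next we state a refinement which controls all face numbers, and which appears to be new even when $k=1$. Finally we outline the proof and explain its relation to earlier work on Schubert varieties.

Throughout, $k\geq 1$ and $n\geq 2k+1$ are fixed integers. Point sets have no three points on a line, and arrangements have no three pseudolines through a point.

\subsection{Multipseudotriangulations}
\label{introdef}

The lines in the plane form a M\"obius strip, in which the lines through a given point form a pseudoline. A set of $n$ points therefore determines an arrangement $L$ of $n$ pseudolines in the M\"obius strip, any two of which cross exactly once and have no other common point. From now on $L$ denotes any arrangement of this kind, whether or not it comes from a point set.

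We refer to pairs of pseudolines of $L$ as \emph{edges}, and identify each edge with the corresponding crossing point. The first level of $L$ is the boundary of its external face, and the later levels are defined inductively, by removing the earlier ones. What remains after removing the first $k$ levels is called the \emph{kernel}. An edge is \emph{irrelevant} if it lies on one of the first $k$ levels, and \emph{relevant} otherwise. For a point set, an edge is relevant exactly when the line it spans has at least $k$ points strictly on each side.

A \emph{$k$-pseudotriangulation} of $L$ is a decomposition of the kernel into $n-2k$ pseudolines, any two of which cross exactly once, although they may also touch. Each relevant edge becomes either a crossing point or a contact point. We record the $k$-pseudotriangulation as the graph consisting of the contact points and the irrelevant edges. This graph has
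\begin{equation}
\label{d}
d=\binom n2-\binom{n-2k}{2}=k(2n-2k-1)
\end{equation}
edges.

Two special cases are identified in \cite[Section 3]{PP}. The $1$-pseudotriangulations of a point set are its pointed pseudotriangulations, that is, the maximal non-crossing graphs in which every vertex is incident to an angle greater than $\pi$. The $k$-pseudotriangulations of a set in convex position are its $k$-triangulations, that is, the maximal graphs without $k+1$ pairwise crossing edges. Jonsson \cite{Jonsson} proved that the number of $k$-triangulations of the $n$-gon is
\[T(n,k)=\det\big(C_{n-i-j}\big)_{1\leq i,j\leq k},\qquad C_m=\frac{1}{m+1}\binom{2m}{m}.\]
Our main result is the following.

\begin{thm}
\label{main}
Every arrangement $L$ of $n$ pseudolines has at least $T(n,k)$ distinct $k$-pseudotriangulations. Equality holds if and only if $L$ has exactly $kn$ irrelevant edges.
\end{thm}

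The number of irrelevant edges is never more than $kn$, by a result of Alon and Gy\H{o}ri \cite{AG} and Peck \cite{Peck}. When $k=1$ the condition for equality says that the points are in convex position. For $k\geq 2$ there are other minimizers; see Section \ref{nonconvex}.

\subsection{Face numbers}

The subgraphs of the $k$-pseudotriangulations of $L$ form a simplicial complex $\Delta(L)$, all of whose facets have $d$ elements. We write $\Delta_0$ for the complex obtained from $n$ points in convex position. Recall that the $h$-vector $(h_0,\dots,h_d)$ of such a complex is defined by requiring that, for $0\leq m\leq d$, the number of faces with $m$ elements should be
\begin{equation}
\label{fh}
\sum_{i=0}^{d}\binom{d-i}{d-m}h_i.
\end{equation}
The number of facets is thus $\sum_i h_i$, and the inequality of Theorem \ref{main} is the case $j=d$ of the next statement.

\begin{thm}
\label{hvec}
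For every arrangement $L$ of $n$ pseudolines, and every $0\leq j\leq d$,
\[\sum_{i=0}^j h_i(\Delta(L))\ \geq\ \sum_{i=0}^j h_i(\Delta_0).\]
\end{thm}

This has the following enumerative consequences.

\begin{cor}
\label{faces}
Among arrangements of $n$ pseudolines, convex position minimizes each of the following numbers:
\begin{itemize}
\item[(a)] the number of graphs with $m$ edges which are contained in a $k$-pseudotriangulation, for any given $m$;
\item[(b)] the number of such graphs which have $d-r$ edges and contain all the irrelevant edges, for any given $r$.
\end{itemize}
\end{cor}

For $r=1$, part (b) counts the flips between $k$-pseudotriangulations. For $k=1$, part (a) says that convex position minimizes the number of pointed non-crossing graphs with any given number of edges. The graphs in part (b) then index the $r$-dimensional faces of the pseudotriangulation polytope of Rote, Santos and Streinu \cite{RSS}. This polytope therefore has at least as many faces of each dimension as the associahedron of the $n$-gon. The analogous statement for secondary polytopes is due to Fern\'andez and Santos \cite{FS}, following work of Kupavskii, Volostnov and Yarovikov \cite{KVY}.

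\subsection{The Stokes matrix}

Take a point set, number its points from left to right, and introduce a variable $x_{pq}$ for each pair $p<q$. Form the product
\[M=\prod_{p<q}(1+x_{pq}E_{pq})\]
of elementary $n\times n$ matrices, with the factors arranged by increasing slope of the edge $pq$. Ordered products of this type occur as Stokes matrices in the wall-crossing formula of Cecotti and Vafa \cite{CV}. Every upper unitriangular matrix has a unique such factorization, so each point set gives a system of co-ordinates on the same group.

Consider the variety $X$ of unitriangular matrices for which every submatrix lying strictly above the diagonal has rank at most $k$. In the co-ordinates given by a point set, $X$ degenerates to a union of co-ordinate subspaces, one for each $k$-pseudotriangulation. Multiplicity cannot drop under degeneration, so the number of these subspaces is at least the multiplicity of $X$ at the identity. For points on a concave curve the co-ordinates are just the matrix entries. In these co-ordinates $X$ is a cone, and the bound is attained. To prove Theorem \ref{hvec} we replace the multiplicity by the Hilbert--Samuel function of a zero-dimensional section of $X$.

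The ingredients come from Schubert calculus. The complexes $\Delta(L)$ are subword complexes in the sense of Knutson and Miller \cite{KM}; for multitriangulations this point of view is due to Stump \cite{Stump} and, in the language of sorting networks, to Pilaud and Pocchiola \cite{PP}. The degeneration is a special case of Knutson's degeneration of Kazhdan--Lusztig varieties \cite{K1,K2}. Woo and Yong \cite{WY} and Li and Yong \cite{LY} have used degenerations of this kind, in suitably chosen co-ordinates, to compute multiplicities of Schubert varieties by counting facets. Here we argue in the other direction, and use one fixed singularity to bound the face numbers of the complexes attached to all arrangements.

\subsection{Structure of the paper}

Section \ref{words} translates the problem into the language of reduced words, and describes the arrangements with $kn$ irrelevant edges. Section \ref{wall} introduces the Stokes matrix, together with a count of weighted graphs which is independent of the arrangement. Section \ref{degen} constructs the degeneration. The results stated above are proved in Section \ref{proofs}, and Section \ref{examples} contains some examples. A reader who knows Knutson's theorem need only look at Section \ref{stokes} and the statement of Proposition \ref{initial} in Sections \ref{wall} and \ref{degen}.

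\section{Arrangements and reduced words}
\label{words}

This section fixes our combinatorial conventions. Apart from the second half of Lemma \ref{relevant}, its contents are well known. We refer to \cite{BB} for the basic properties of reduced words.

\subsection{Sweeping an arrangement}
\label{sweep}

Put $N=\binom n2$. We write $s_a\in S_n$ for the transposition of $a$ and $a+1$, and $w_0$ for the permutation $i\mapsto n+1-i$.

Cutting the M\"obius strip open turns $L$ into a wiring diagram, in which $n$ wires occupy the positions $1,\dots,n$. We label each wire by its initial position. Sweeping the diagram gives a word
\[Q=(a_1,\dots,a_N),\]
in which the $j$th crossing exchanges the wires in positions $a_j$ and $a_j+1$. This is a reduced word for $w_0$. If $v_j=s_{a_1}\cdots s_{a_j}$, then the $j$th crossing involves the wires
\begin{equation}
\label{pq}
p_j=v_{j-1}(a_j)\ <\ q_j=v_{j-1}(a_j+1).
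\end{equation}
We use the bijection $j\mapsto p_jq_j$ to identify the places in $Q$ with the edges.

For a point set we can assume, after a small perturbation, that the abscissae of the points are distinct, and that so are the slopes of the edges. Sort the points $(\xi,\eta)$ by the value of $\eta-t\xi$, and let $t$ increase from $-\infty$ to $\infty$. This gives a sweep in which the points are labelled from left to right, and the edges occur in order of increasing slope. We denote by $Q_0$ the word obtained in this way from $n$ points on the graph of a strictly concave function. It has the property that
\begin{equation}
\label{cap}
\text{if $p<r<q$, then the edge $rq$ precedes the edge $pr$ in $Q_0$.}
\end{equation}

\subsection{Subword complexes}
\label{subword}

The kernel of $L$ is the part of the wiring diagram in positions $k+1,\dots,n-k$. Hence the $j$th edge is relevant exactly when $k+1\leq a_j\leq n-k-1$. Define $w\in S_n$ by
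\[w(i)=\begin{cases} n+1-i&\text{if }k<i\leq n-k,\\ i&\text{otherwise.}\end{cases}\]
Suppose that each relevant edge has been declared to be either a crossing or a contact. The resulting $n-2k$ wires cross pairwise exactly once if and only if the letters at the crossings form a reduced word for $w$. A reduced word for $w$ involves only relevant letters. It follows that $\Delta(L)$ is the subword complex
\[\Delta(Q)=\{F\subset\{1,\dots,N\}: \text{$(a_j)_{j\notin F}$ contains a reduced word for $w$}\}.\]
Here and below, subwords need not be consecutive. The complex has at least one facet, because a reduced word for $w_0$ contains a reduced word for every permutation. By the result of \cite{PP} recalled in Section \ref{introdef}, the faces of $\Delta_0=\Delta(Q_0)$ are the graphs on the convex $n$-gon which contain no $k+1$ pairwise crossing edges.

The irrelevant edges lie in every facet. Thus $\Delta(Q)$ is the join of a simplex with the complex $\Delta'(Q)$ formed by the faces consisting of relevant edges. In particular these two complexes have the same $h$-vector, up to trailing zeroes. We write $\sigma(Q)$ for the number of elements in a facet of $\Delta'(Q)$, so that
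\begin{equation}
\label{sigma}
\sigma(Q)=\#\{\text{relevant edges}\}-\binom{n-2k}{2}.
\end{equation}

Knutson and Miller \cite[Theorem 2.5 and Corollary 3.8]{KM} proved that every subword complex is shellable, and that it is a sphere when the Demazure product of the word equals the given group element. The second statement applies to $\Delta'(Q)$, because $w$ is the longest element of the subgroup generated by the relevant letters. We shall use these results in the following form.

\begin{thm}
\label{km}
The complex $\Delta(Q)$ is shellable, and $\Delta'(Q)$ is a sphere of dimension $\sigma(Q)-1$. Hence the Stanley--Reisner ring of $\Delta(Q)$ is Cohen--Macaulay of dimension $d$. The numbers $h_i(\Delta(Q))$ are non-negative, they vanish for $i>\sigma(Q)$, and $h_{\sigma(Q)}(\Delta(Q))=1$.
\end{thm}

\subsection{Relevant edges}

In convex position each point lies on exactly $2k$ irrelevant edges. There are then $kn$ irrelevant edges and $n(n-2k-1)/2$ relevant ones, and $\sigma(Q_0)$ is equal to
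\[\sigma_0=k(n-2k-1).\]
The first part of the next lemma is the bound of \cite{AG,Peck}.

\begin{lemma}
\label{relevant}
An arrangement $L$ with word $Q$ has at most $kn$ irrelevant edges; equivalently, $\sigma(Q)\geq\sigma_0$. If equality holds then $\Delta(L)$ is isomorphic to $\Delta_0$.
\end{lemma}

\begin{proof}
If $n=2k+1$ then all edges are irrelevant and there is nothing to prove, so assume that $n\geq 2k+2$. We work on the universal cover of the M\"obius strip. The arrangement lifts to a diagram of $n$ bi-infinite wires, whose word $(a_j)_{j\in\Z}$ satisfies $a_{j+N}=n-a_j$. The deck transformation $\tau$ shifts the word by $N$ places, reverses the order of the positions, and preserves each wire.

We claim that each pseudoline passes through at least $n-2k-1$ relevant edges. If all its $n-1$ crossings are relevant, this holds with strict inequality. Otherwise the corresponding wire passes through a crossing $z$ whose letter is at most $k$. Just after $z$ the wire is in a position $\leq k+1$, and just before $\tau(z)$ it is in a position $\geq n-k$. In between it must use each of the letters $k+1,\dots,n-k-1$. This proves the claim, and summing over the pseudolines gives the first statement.

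Suppose that equality holds. Then every wire uses each relevant letter exactly once between $z$ and $\tau(z)$. Its relevant crossings therefore take it monotonically from position $k+1$ to position $n-k$, then monotonically back again, and so on. In particular no wire turns back at a position $a$ with $k+2\leq a\leq n-k-1$. For each such $a$, the occurrences of the letters $a-1$ and $a$ must therefore alternate.

We can consequently label the occurrences of each relevant letter $a$ by the pairs $(a,t)$ with $t\in a+2\Z$, in such a way that the occurrences of any one letter, or of any two adjacent letters, are ordered by $t$. The segments of the kernel in position $a$ join the successive relevant crossings with letter $a-1$ or $a$. The labelling thus determines the lifted kernel as a plane graph. Since $\tau$ preserves the order of the crossings, it acts by
\[\tau(a,t)=(n-a,t+c),\]
and the alternation shows that the integer $c$ does not depend on $a$. The number of orbits of $\tau$ on the relevant crossings is $c(n-2k-1)/2$, and hence $c=n$.

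We conclude that the kernels of any two arrangements with $kn$ irrelevant edges are isomorphic as graphs embedded in the M\"obius strip. By definition, the contact sets of the $k$-pseudotriangulations depend only on this embedded graph. Hence $\Delta'(Q)\cong\Delta'(Q_0)$, and taking the join with a simplex on $kn$ vertices gives the result.
\end{proof}

\section{Wall-crossing}
\label{wall}

We now attach to each reduced word a system of co-ordinates on the unitriangular group, and a count of weighted graphs. When a point of a configuration moves across the segment joining two others, the complex $\Delta(Q)$ usually changes, but we shall see that this count does not.

\subsection{Co-ordinates on the unitriangular group}
\label{stokes}

Let
\[R=\C[x_{pq}:1\leq p<q\leq n],\]
and let $\m\subset R$ be the ideal generated by the variables. Besides its grading by degree, $R$ has a $\Z^n$-grading in which $x_{pq}$ has \emph{weight} $\epsilon_q-\epsilon_p$, where the $\epsilon_i$ are the standard basis vectors. The linear form $\epsilon_i\mapsto i$ is positive on the weights of the variables, so the weight spaces $R_\gamma$ are finite-dimensional.

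Define $I\subset R$ to be the ideal generated by the minors
\begin{equation}
\label{minors}
\det\big(x_{b_ic_j}\big)_{0\leq i,j\leq k},\qquad b_0<\dots<b_k<c_0<\dots<c_k.
\end{equation}
It is homogeneous for both gradings.

Given a reduced word $Q$ for $w_0$, we abbreviate $x_{p_jq_j}$ to $x_j$. The \emph{Stokes matrix} of $Q$ is
\[M_Q=(1+x_1E_{p_1q_1})(1+x_2E_{p_2q_2})\cdots(1+x_NE_{p_Nq_N}),\]
where the $E_{pq}$ are the matrix units. Let $\varphi_Q\colon R\to R$ be the algebra homomorphism which sends $x_{pq}$ to the entry $(M_Q)_{pq}$.

\begin{lemma}
\label{auto}
The map $\varphi_Q$ is an automorphism of $R$ which preserves the weight grading and satisfies $\varphi_Q(\m)=\m$. The map $\varphi_{Q_0}$ is the identity.
\end{lemma}

\begin{proof}
The entry $(M_Q)_{pq}$ is the sum of the monomials $x_{r_0r_1}x_{r_1r_2}\cdots x_{r_{l-1}r_l}$, taken over the paths $p=r_0<r_1<\dots<r_l=q$ whose edges occur in $Q$ in the order in which they are traversed. Each of these monomials has weight $\epsilon_q-\epsilon_p$. One of them is $x_{pq}$, and the others involve only variables $x_{p'q'}$ with $q'-p'<q-p$. Induction on $q-p$ shows that $\varphi_Q$ is invertible. Since $\m$ is the sum of the weight spaces $R_\gamma$ with $\gamma\neq0$, it is preserved. For the word $Q_0$ there are no such paths with $l\geq 2$, by \eqref{cap}.
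\end{proof}

We put $J_Q=\varphi_Q(I)$. This ideal is generated by the minors of size $k+1$ of $M_Q$ which lie strictly above the diagonal. It is homogeneous for the weight grading, but usually not for the grading by degree.

\subsection{Weighted graphs}

A monomial of $R$ is the same thing as a graph with positive integer multiplicities on its edges. We call it a \emph{face monomial} for $Q$ if the underlying graph lies in $\Delta(Q)$. The other monomials span the Stanley--Reisner ideal $I_{\Delta(Q)}\subset R$. Let
\[H_Q(\gamma)=\dim_\C\,(R/I_{\Delta(Q)})_\gamma\]
be the number of face monomials of weight $\gamma\in\Z^n$.

The following statement is contained in \cite[Corollary 2]{K1}. We give a bijective proof, using Lusztig's piecewise-linear transition maps \cite{Lusztig}.

\begin{lemma}
\label{invariance}
The number $H_Q(\gamma)$ is independent of the reduced word $Q$.
\end{lemma}

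\begin{proof}
A monomial is a face monomial exactly when its \emph{zero word}, by which we mean the subword of $Q$ formed by the places with exponent zero, contains a reduced word for $w$. Whether a word has this property is unaffected by commutation moves, by braid moves, and by replacing two equal adjacent letters with a single one. Indeed, in each case the reduced subwords of the old segment and of the new one represent the same set of permutations.

Any two reduced words for $w_0$ are connected by commutation and braid moves. A commutation move exchanges two consecutive edges, and does not alter the set of face monomials. Consider then a braid move, which replaces consecutive letters $(a,b,a)$ by $(b,a,b)$, where $b=a+1$. It involves three wires $p<r<q$, and replaces the consecutive edges $(pr,pq,rq)$ by $(rq,pq,pr)$. Transform the exponents in these three places by the rule
\[(\alpha,\beta,\delta)\longmapsto(\beta+\delta-\mu,\ \mu,\ \alpha+\beta-\mu),\qquad \mu=\min(\alpha,\delta),\]
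and leave the other exponents unchanged. The rule is an involution of $\Z_{\geq0}^3$, and so defines a bijection on monomials. It preserves weights, since on both sides the three places contribute
\[(\alpha+\beta)(\epsilon_r-\epsilon_p)+(\beta+\delta)(\epsilon_q-\epsilon_r).\]
Their contribution to the zero word is as follows.
\[
\begin{array}{l|c|c}
&\text{before}&\text{after}\\ \hline
\mu>0,\ \beta>0&\text{empty}&\text{empty}\\
\mu>0,\ \beta=0&b&b\text{ or }bb\\
\mu=0,\ \beta>0&a\text{ or }aa&a\\
\alpha=\beta=0<\delta&ab&ab\\
\beta=\delta=0<\alpha&ba&ba\\
\alpha=\beta=\delta=0&aba&bab
\end{array}
\]
By the first paragraph, the bijection identifies the face monomials of the two words.
\end{proof}

\begin{lemma}
\label{upper}
For every reduced word $Q$ and every weight $\gamma$ we have
\[\dim_\C\,(R/J_Q)_\gamma\leq H_Q(\gamma).\]
\end{lemma}

\begin{proof}
By Lemmas \ref{auto} and \ref{invariance} neither side depends on $Q$, so we can take $Q=Q_0$ and $J_Q=I$. Consider the lexicographic order in which $x_{pq}>x_{p'q'}$ whenever $p<p'$, or $p=p'$ and $q<q'$. The leading monomial of the minor \eqref{minors} is $x_{b_0c_0}\cdots x_{b_kc_k}$. Every set of $k+1$ pairwise crossing edges of the convex $n$-gon has the form $\{b_0c_0,\dots,b_kc_k\}$, with the indices ordered as in \eqref{minors}. Hence the initial ideal of $I$ contains $I_{\Delta_0}$, and the face monomials span $R/I$.
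\end{proof}

\section{Degenerations}
\label{degen}

In this section we fix a reduced word $Q$ for $w_0$, and give $R$ the lexicographic order with $x_N>\dots>x_1$. We write $\init(f)$ for the leading monomial of a nonzero polynomial $f$, and $\init(J)$ for the initial ideal of an ideal $J$. Our aim is to show that $\init(J_Q)$ is the Stanley--Reisner ideal of $\Delta(Q)$. This is an instance of Knutson's theorem \cite{K1,K2}. We include a proof, which follows his induction on the last letter of the word, so that no results on the equations of Schubert varieties are needed.

\subsection{Bruhat cells}

Let $G=\GL_n(\C)$, and let $B$ and $B^-$ be the subgroups of upper and lower triangular matrices. We identify $u\in S_n$ with the matrix which sends the $i$th basis vector to the $u(i)$th, and we put $\Omega_u=B^-uB$. For $c\in\C$ and $0\leq j\leq N$ define
\[y_a(c)=(1+cE_{a,a+1})\,s_a,\qquad g_j(x_1,\dots,x_j)=y_{a_1}(x_1)\cdots y_{a_j}(x_j).\]
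Moving the permutation matrices to the right, and using \eqref{pq}, we obtain
\begin{equation}
\label{gN}
g_N=M_Q\,w_0.
\end{equation}
We need three standard facts about the Bruhat decomposition; see for example \cite[Chapter 8]{Springer}.

\begin{itemize}
\item[(B1)] If $g\in\Omega_u$, then the submatrix formed by the first $a$ rows and the first $b$ columns of $g$ has rank $\#\{i\leq b:u(i)\leq a\}$.
\smallskip
\item[(B2)] Suppose that $us_a<u$ in the Bruhat order. Then $\Omega_{us_a}$ does not meet the closure of $\Omega_u$. For $g\in\Omega_u\cup\Omega_{us_a}$, the point $gB$ and the points $g\,y_a(c)B$ with $c\in\C$ form a projective line in $G/B$. Exactly one point of this line lies in $\Omega_u/B$, and all the others lie in $\Omega_{us_a}/B$.
\smallskip
\item[(B3)] The map $x\mapsto g_j(x)B$ is an isomorphism from $\C^j$ to the locally closed subvariety $Bv_jB/B$ of $G/B$.
\end{itemize}

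For $u\in S_n$ and $0\leq j\leq N$ we set
\[Z_j(u)=\{x\in\C^j:g_j(x)\in\Omega_u\}.\]

\begin{lemma}
\label{step}
Take $1\leq j\leq N$ and $u\in S_n$, and write $s=s_{a_j}$.
\begin{itemize}
\item[(a)] Suppose that $us>u$. If $x\in Z_{j-1}(u)$, then $(x,c)\in Z_j(u)$ for all but one $c\in\C$.
\item[(b)] Suppose that $us<u$. For each $x\in Z_{j-1}(us)$ there is a unique $c(x)\in\C$ such that $(x,c(x))\in Z_j(u)$. Moreover, every point of $Z_{j-1}(u)$ is the limit of a sequence of points $x^{(i)}\in Z_{j-1}(us)$ with $|c(x^{(i)})|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) and the first claim of (b) follow by applying (B2) to $g=g_{j-1}(x)$. In both cases $gB$ is not the exceptional point of the line.

Now assume that $us<u$, take $x\in Z_{j-1}(u)$, and put $g=g_{j-1}(x)$. This time $gB$ is the exceptional point, so it is a limit of points of $\Omega_{us}/B$. Hence there are matrices $\gamma_i\to1$ with $\gamma_ig\in\Omega_{us}$. For large $i$, Gaussian elimination gives $\gamma_i=\beta_i^-\beta_i$, where $\beta_i^-\in B^-$ and $\beta_i\in B$ both tend to the identity. The matrices $\beta_ig$ lie in $\Omega_{us}\cap Bv_{j-1}B$ and converge to $g$. By (B3) we can write $\beta_igB=g_{j-1}(x^{(i)})B$, with $x^{(i)}\in Z_{j-1}(us)$ and $x^{(i)}\to x$.

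Suppose that a subsequence of the numbers $c(x^{(i)})$ had a finite limit $c$. Then $g\,y_{a_j}(c)$ would lie in the closure of $\Omega_u$. But by (B2) this matrix lies in $\Omega_{us}$, which does not meet that closure. Hence $|c(x^{(i)})|\to\infty$.
\end{proof}

\subsection{Leading monomials}

The previous lemma leads to the following restriction on the equations of the sets $Z_j(u)$.

\begin{lemma}
\label{leading}
Suppose that a nonzero polynomial $f\in\C[x_1,\dots,x_j]$ vanishes on $Z_j(u)$. Let $W$ be the subword of $(a_1,\dots,a_j)$ formed by the places $i$ for which $x_i$ does not divide $\init(f)$. Then $W$ contains no reduced word for $u$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $u$ simultaneously. When $j=0$ the polynomial $f$ is a nonzero constant, so $Z_0(u)$ is empty. Thus $u\neq1$, and the empty word contains no reduced word for $u$.

For $j\geq1$, put $s=s_{a_j}$ and write
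\[f=f_0+f_1x_j+\dots+f_mx_j^m,\qquad f_i\in\C[x_1,\dots,x_{j-1}],\quad f_m\neq0.\]
Then $\init(f)=x_j^m\init(f_m)$. Let $W'$ be the part of $W$ in the first $j-1$ places, which is the word attached to $f_m$. There are three cases.

\smallskip
{\bf Case (1).} Suppose that $us>u$. By Lemma \ref{step}(a) all the coefficients $f_i$ vanish on $Z_{j-1}(u)$. By induction, $W'$ contains no reduced word for $u$. Since no reduced word for $u$ ends with the letter $a_j$, the same is true of $W$.

\smallskip
{\bf Case (2).} Suppose that $us<u$ and $m=0$. By Lemma \ref{step}(b) the polynomial $f=f_0$ vanishes on $Z_{j-1}(us)$, so $W'$ contains no reduced word for $us$. A reduced word for $u$ in $W$ would give one for $us$ in $W'$. This is clear if it uses the $j$th place, and follows from the exchange condition if it does not. Hence there is no such word.

\smallskip
{\bf Case (3).} Suppose that $us<u$ and $m\geq1$, so that $W=W'$. Given $x\in Z_{j-1}(u)$, take a sequence $x^{(i)}\to x$ as in Lemma \ref{step}(b). Divide the equation $f(x^{(i)},c(x^{(i)}))=0$ by $c(x^{(i)})^m$ and pass to the limit. This gives $f_m(x)=0$. Thus $f_m$ vanishes on $Z_{j-1}(u)$, and the result follows by induction.
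\end{proof}

\begin{prop}
\label{initial}
There is an equality $\init(J_Q)=I_{\Delta(Q)}$.
\end{prop}

\begin{proof}
Take $x\in Z_N(w)$ and $1\leq a<n$. Consider the submatrix of $M_Q(x)$ with rows $1,\dots,a$ and columns $a+1,\dots,n$. By \eqref{gN} and (B1) its rank is
\[\#\{i\leq n-a:w(i)\leq a\}.\]
An index $i$ in this set satisfies $i+w(i)\leq n$, and the definition of $w$ then forces $i\leq k$. The rank is therefore at most $k$, and so every element of $J_Q$ vanishes on $Z_N(w)$.

Lemma \ref{leading} now shows that the leading monomial of a nonzero element of $J_Q$ is never a face monomial. Thus $\init(J_Q)\subset I_{\Delta(Q)}$. On the other hand, for every weight $\gamma$, Lemma \ref{upper} gives
\[\dim_\C\,(R/\init(J_Q))_\gamma=\dim_\C\,(R/J_Q)_\gamma\leq\dim_\C\,(R/I_{\Delta(Q)})_\gamma.\]
The inclusion is therefore an equality.
\end{proof}

\begin{cor}
\label{cm}
The ring $R/I$, graded by degree, is Cohen--Macaulay of dimension $d$, and its Hilbert series is $(1-t)^{-d}\sum_ih_i(\Delta_0)\,t^i$.
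\end{cor}

\begin{proof}
Both statements hold for $R/I_{\Delta_0}$, by Theorem \ref{km} and the usual formula for the Hilbert series of a Stanley--Reisner ring \cite[Chapter II]{Stanley}. The ideal $I=J_{Q_0}$ is homogeneous, and its initial ideal is $I_{\Delta_0}$. The two quotient rings therefore have the same Hilbert series, and the Cohen--Macaulay property passes from $R/\init(I)$ to $R/I$ \cite[Section 3.3]{HH}.
\end{proof}

\section{Proofs of the main results}
\label{proofs}

We now compare the complexes $\Delta(Q)$ and $\Delta_0$ by means of the local ring of $R/I$ at the origin. For an ideal $J\subset\m$, a sequence $\theta=(\theta_1,\dots,\theta_d)$ of elements of $\m$, and an integer $0\leq j\leq d$, we define
\[\lambda_j(J,\theta)=\dim_\C R\big/\big(J+(\theta_1,\dots,\theta_d)+\m^{j+1}\big).\]
The $\theta_i$ are not required to be linear. This matters, because it means that $\lambda_j$ is defined without reference to co-ordinates: if $\psi$ is any automorphism of $R$ with $\psi(\m)=\m$, then
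\begin{equation}
\label{natural}
\lambda_j(\psi(J),\psi(\theta))=\lambda_j(J,\theta).
\end{equation}
If $f_1,\dots,f_l$ generate $J$, then $\lambda_j(J,\theta)$ is the dimension of the cokernel of the linear map
\[(R/\m^{j+1})^{\oplus(l+d)}\longrightarrow R/\m^{j+1}\]
given by multiplication by the $f_i$ and the $\theta_i$. It is therefore upper semicontinuous, in the Zariski topology, as a function of the coefficients of these polynomials.

\subsection{Two estimates}

The degeneration of the last section gives an upper bound for $\lambda_j(I,\theta)$ for a suitable choice of $\theta$.

\begin{prop}
\label{above}
For every reduced word $Q$ and every $0\leq j\leq d$, there is a sequence $\theta$ of $d$ elements of $\m$ such that
\[\lambda_j(I,\theta)\leq\sum_{i=0}^jh_i(\Delta(Q)).\]
\end{prop}

\begin{proof}
Choose a linear system of parameters $\ell=(\ell_1,\dots,\ell_d)$ for the ring $R/I_{\Delta(Q)}$. This ring is Cohen--Macaulay, so its quotient by $\ell$ has dimension $h_i(\Delta(Q))$ in degree $i$. Thus
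\[\lambda_j(I_{\Delta(Q)},\ell)=\sum_{i=0}^jh_i(\Delta(Q)).\]

Let $f_1,\dots,f_l$ be a monic Gr\"obner basis of $J_Q$ for the order of Section \ref{degen}, and let $K$ be an integer larger than the degrees of all the $f_i$. For $t\in\C^*$ let $\rho_t$ be the automorphism of $R$ given by $x_i\mapsto t^{-K^i}x_i$. By the choice of $K$, the leading monomial of $f_i$ acquires a strictly lower power of $t$ than any of its other monomials. After multiplying $\rho_t(f_i)$ by a suitable power of $t$, we therefore obtain a polynomial $f_{i,t}\in R[t]$ with $f_{i,0}=\init(f_i)$.

For $t\neq0$ the $f_{i,t}$ generate $\rho_t(J_Q)$. For $t=0$ they generate $I_{\Delta(Q)}$, by Proposition \ref{initial}. By semicontinuity there is some $t\neq 0$ for which
\[\lambda_j(\rho_t(J_Q),\ell)\leq\lambda_j(I_{\Delta(Q)},\ell).\]
The automorphism $\psi=\rho_t\circ\varphi_Q$ preserves $\m$ and takes $I$ to $\rho_t(J_Q)$. By \eqref{natural}, the sequence $\theta=\psi^{-1}(\ell)$ has the required property.
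\end{proof}

The fact that $I$ is homogeneous gives a lower bound which is valid for every $\theta$.

\begin{prop}
\label{below}
For every sequence $\theta$ of $d$ elements of $\m$, and every $0\leq j\leq d$,
\[\lambda_j(I,\theta)\geq\sum_{i=0}^jh_i(\Delta_0).\]
\end{prop}

\begin{proof}
Write $A=R/I$, and let $\bar\theta_i$ be the linear part of $\theta_i$. Both $\lambda_j(I,\theta)$ and $\bar\theta$ depend only on the image of $\theta$ in the affine space $(\m/\m^{j+2})^{\oplus d}$. By semicontinuity, $\lambda_j(I,\theta)$ takes its minimum value on a non-empty Zariski open subset of this space. The condition that $\bar\theta$ be a system of parameters for $A$ defines another such subset. Since these two subsets meet, it is enough to treat the case when $\bar\theta$ is a system of parameters.

By Corollary \ref{cm}, the ring $A$ is then a free module over the polynomial ring $\C[\bar\theta_1,\dots,\bar\theta_d]$. It has a homogeneous basis $(z_\nu)$ containing $h_i(\Delta_0)$ elements of degree $i$. The products $z_\nu\bar\theta^{\alpha}$, for $\alpha\in\Z_{\geq0}^d$, thus form a homogeneous basis of $A$ as a vector space.

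Now $z_\nu\theta^\alpha$ differs from $z_\nu\bar\theta^\alpha$ by terms of higher degree. It follows that the elements $z_\nu\theta^\alpha$ with $\deg z_\nu+|\alpha|\leq j$ form a basis of $A/\m^{j+1}A$, and that the remaining ones vanish in this quotient. The ideal of $A/\m^{j+1}A$ generated by the $\theta_i$ is therefore spanned by the basis elements with $\alpha\neq0$. The quotient by this ideal has a basis consisting of the $z_\nu$ of degree at most $j$, and so $\lambda_j(I,\theta)=\sum_{i\leq j}h_i(\Delta_0)$.
\end{proof}

Theorem \ref{hvec} follows at once from Propositions \ref{above} and \ref{below}.

\subsection{Completion of the proofs}

Let $Q$ be a word obtained by sweeping $L$. Summation by parts shows that Theorem \ref{hvec} implies
\begin{equation}
\label{abel}
\sum_{i=0}^dc_i\,h_i(\Delta(Q))\ \geq\ \sum_{i=0}^dc_i\,h_i(\Delta_0)\qquad\text{whenever }c_0\geq c_1\geq\dots\geq c_d\geq0.
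\end{equation}

\begin{proof}[Proof of Corollary \ref{faces}]
Part (a) follows from \eqref{fh} and \eqref{abel}, with $c_i=\binom{d-i}{d-m}$.

The graphs in part (b) correspond to the faces of $\Delta'(Q)$ with $\sigma-r$ elements, where $\sigma=\sigma(Q)$. Since $\sigma\geq\sigma_0$ and the $h_i$ are non-negative, their number is
\[\sum_{i=0}^{\sigma}\binom{\sigma-i}{r}h_i(\Delta(Q))\ \geq\ \sum_{i=0}^{\sigma_0}\binom{\sigma_0-i}{r}h_i(\Delta(Q))\ \geq\ \sum_{i=0}^{\sigma_0}\binom{\sigma_0-i}{r}h_i(\Delta_0).\]
The second inequality is \eqref{abel}, with $c_i=0$ for $i>\sigma_0$. The last sum is the corresponding number for convex position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{km} we have $T(n,k)=\sum_{i\leq\sigma_0}h_i(\Delta_0)$. Theorem \ref{hvec}, applied with $j=\sigma_0$, shows that the number of $k$-pseudotriangulations of $L$ is
\[\sum_{i=0}^{d}h_i(\Delta(Q))\ \geq\ T(n,k)+\sum_{i>\sigma_0}h_i(\Delta(Q))\ \geq\ T(n,k).\]
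If $L$ has exactly $kn$ irrelevant edges, then $\Delta(L)\cong\Delta_0$ by Lemma \ref{relevant}, and equality holds. Otherwise the same lemma and \eqref{sigma} give $\sigma(Q)>\sigma_0$. The sum over $i>\sigma_0$ then contains the term $h_{\sigma(Q)}(\Delta(Q))=1$, and the inequality is strict.
\end{proof}

\section{Examples}
\label{examples}

We finish with three special cases. The first shows how extra components arise in the degeneration, and the other two concern the cases of equality.

\subsection{Four points}

Take $n=4$ and $k=1$, so that $I$ is generated by the quadric $x_{13}x_{24}-x_{14}x_{23}$. For the word $Q_0$ its leading monomial is $x_{13}x_{24}$, the product of the two diagonals of the quadrilateral.

Consider instead the points $(0,0)$, $(1,1)$, $(2,4)$, $(3,0)$, the second of which lies inside the triangle formed by the others. In order of increasing slope the edges are $34,24,14,12,13,23$, and the word is $Q=(3,2,1,2,3,2)$. The automorphism $\varphi_Q$ sends $x_{13}$ to $x_{13}+x_{12}x_{23}$ and fixes the other variables. Thus $J_Q$ is generated by
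\[x_{12}x_{23}x_{24}+x_{13}x_{24}-x_{14}x_{23}.\]
The hypersurface still has multiplicity two at the origin. But the leading monomial is now the cubic term, which is the product of the three edges at the interior point. The three components of the limit correspond to the three pointed pseudotriangulations, each of which omits one of these edges. The $h$-vector has changed from $(1,1)$ to $(1,1,1)$.

\subsection{Halving edges}

Take $n=2k+2$. The relevant edges of a point set are its halving edges, and $w=s_{k+1}$. A $k$-pseudotriangulation is the complete graph with one halving edge removed. The ideal $J_Q$ is generated by a single determinant of size $k+1$, and Proposition \ref{initial} says that its leading monomial is the product of the halving edges. This determinant vanishes to order $k+1$ at the origin, and Theorem \ref{main} reduces to the familiar fact that there are at least $n/2$ halving edges.

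\subsection{Non-convex minimizers}
\label{nonconvex}

Suppose that $k\geq2$. Take a convex $(n-1)$-gon, and add a point very close to the midpoint of one of its sides. If this point is outside the polygon then the $n$ points are in convex position. When it is moved across the side, the only edges affected are the side itself and the two edges joining the new point to its ends. Each of these has at most one point on one of its sides, both before and after the move, and so remains irrelevant. The resulting set therefore has $kn$ irrelevant edges. It is not in convex position, but it has exactly $T(n,k)$ distinct $k$-pseudotriangulations.

\end{document}
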